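\documentclass[letterpaper,aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tv}{\tilde v}
\newcommand{\hc}{\hat c}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cX}{{\cal X}}

\begin{document}

\title{\bf Gluon Fusion with a Warped Bulk Higgs to All Orders in the Higgs VEV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the one-loop fermion contribution to the $hgg$ and $h\gamma\gamma$ couplings in warped models with a bulk Higgs and full flavor mixing. We expand neither in the Higgs vacuum expectation value (VEV) nor in the width of the Higgs profile; earlier analytic evaluations of the Kaluza-Klein sum used one expansion or the other. The solution yields an optimal bound on the error of the leading-order tower contribution. It also shows that the towers of UV-localized families contribute with the sign of the top loop for every value of the VEV, and that they induce a CP-odd coupling which vanishes in both previously solved limits.
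\end{abstract}

\maketitle

\section{Introduction}

In the Randall-Sundrum (RS) model the weak scale arises from the redshift along a warped extra dimension \cite{RS}. If the Standard Model (SM) fermions live in the bulk, their localization also accounts for the flavor hierarchies \cite{bulk}, and a custodial symmetry keeps the electroweak corrections under control \cite{custodial}. Every SM fermion then has Kaluza-Klein (KK) partners with unsuppressed Yukawa couplings. The loop-induced Higgs couplings are sensitive to all of them at once.

In this paper we calculate these couplings for a Higgs that propagates in the bulk. Our starting point is the work of Azatov, Toharia and Zhu \cite{ATZ}. They summed the KK tower to second order in the VEV $\tv$, in the limit of a narrow Higgs profile. Each tower was found to contribute $\Tr XX^\dagger$ in units of the heavy top loop, where $X$ is the 5D Yukawa matrix times the ratio of the VEV to the KK scale. This result has since been extended in two directions.
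\begin{itemize}
\item For a narrow profile, Carena et al.\ \cite{Carena} and Malm et al.\ \cite{Malm} summed all orders in $\tv$ and obtained $\Tr(\sqrt{XX^\dagger}\tanh\sqrt{XX^\dagger})$; see \cite{Hahn} for $h\gamma\gamma$. They also explained why a Higgs confined to the brane gives the opposite sign \cite{Casagrande}.\footnote{A related question about the order of limits in the mass spectrum was recently analyzed in \cite{BM}. We always sum the tower at finite width, so our narrow limit is the ``narrow bulk Higgs'' of \cite{Malm}.} Ref.~\cite{Malm} expresses the amplitude through the 5D propagator for any profile, and evaluates it for a narrow one.
\item For a profile of finite width, Frank, Pourtolami and Toharia \cite{FPT1,FPT2,FPT3} and Archer et al.\ \cite{Archer} expanded in $\tv$ or diagonalized a truncated mass matrix numerically. Ref.~\cite{FPT3} found that these two procedures start to disagree for 5D Yukawa couplings near 3, and attributed this to the expansion.
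\end{itemize}
A wide profile is the case in which a bulk Higgs is least sensitive to the cutoff \cite{Malm,FPT1}, so it is desirable to remove both approximations. The difficulty is that the bulk masses and the Yukawa matrices do not commute and depend differently on the fifth coordinate. In the related soft-wall models, exact solutions are known for special choices of the bulk masses and of the Higgs profile \cite{softwall}.

We solve the problem in AdS$_5$ for any width and any Yukawa matrices, in terms of explicit series that converge everywhere. The main results are the tower contribution in Eq.~(\ref{C}), the quark sum in Eq.~(\ref{total}), and the bounds in Eqs.~(\ref{B1})--(\ref{B3}). For a single family we also prove positivity to all orders in an arbitrary geometry. Our method is a finite-momentum form of the determinant trick \cite{Ellis,ATZ}, evaluated in the manner of Gelfand and Yaglom \cite{GY}. A spectral function was used for the same purpose in gauge-Higgs unification by Falkowski \cite{Falkowski}.

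The paper is organized as follows. Section~\ref{warm} states the sum rule and applies it to one family. Section~\ref{model} treats three families in the custodial model. Section~\ref{pheno} discusses the size of the effects, and Section~\ref{concl} concludes. The longer proofs are in the appendices.

\section{Warm-up: One Family in a General Background}\label{warm}

Consider the metric $ds^2=a(z)^2(dx^2-dz^2)$ with $R\le z\le R'$, and $N$ bulk fermions of the same charge, divided into $SU(2)_L$ doublets $Q$ and singlets $U$. After removing a factor $a^{-2}$, the orthonormal left- and right-handed profiles of the mass eigenstates obey
\beq\label{eom}
Dl_n=m_nr_n,\qquad D^\dagger r_n=m_nl_n,\qquad D=\partial_z+M,\qquad
M=\begin{pmatrix}M_Q&\tv\phi Y\\ \tv\phi Y^\dagger&M_U\end{pmatrix}.
\eeq
The bulk masses $M_{Q,U}(z)$ are real and diagonal, and $\phi(z)\ge0$ is proportional to $a(z)$ times the profile of the VEV. These functions are taken to be continuous. On each brane, one chirality of each field vanishes.

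The Higgs couples through $W=\tv\,\partial M/\partial\tv$.\footnote{As in \cite{ATZ}, we identify the profile of the physical Higgs with that of the VEV. The two differ at order $m_h^2R'^2$ \cite{FPT1}. The first relation in Eq.~(\ref{sumrule}) does not depend on this identification.} We define
\beq\label{Tdef}
\kappa_n=\frac{\tv y_n}{m_n}=\frac1{m_n}\int dz\,r_n^\dagger Wl_n,\qquad
T(p)=\sum_{m_n>0}\kappa_n\frac{m_n^2}{m_n^2+p^2},
\eeq
with the sum ordered by mass. Let $T_+$ and $T_-$ be the same sums with $\re\kappa_n$ and $\im\kappa_n$ in place of $\kappa_n$. The Feynman parameter form of the triangle diagram gives the CP-even and CP-odd amplitudes \cite{Malm}
\beq\label{amp}
\begin{split}
{\cal A}_S&=\sum_n\re\kappa_n\,A_{1/2}(\tau_n)=3\int_0^1dw_1\int_0^{1-w_1}dw_2\,(1-4w_1w_2)\,T_+(p),\\
{\cal A}_P&=2\int_0^1dw_1\int_0^{1-w_1}dw_2\,T_-(p),\qquad p^2=-w_1w_2m_h^2-i0 .
\end{split}
\eeq
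Here $\tau_n=m_h^2/4m_n^2$ and $A_{1/2}(0)=1$. Adding the amplitudes of all quark charges,
\beq\label{ratio}
\frac{\sigma^{RS}_{gg\to h}}{\sigma^{SM}_{gg\to h}}
=\frac{v_{SM}^2}{\tv^2}\,\frac{|{\cal A}_S|^2+\frac94|{\cal A}_P|^2}{|A_{1/2}(\tau_t)+A_{1/2}(\tau_b)|^2}.
\eeq

To find $T$ we consider the $2N$ equations
\beq\label{system}
\partial_z\Psi=\cH\Psi,\qquad \Psi=\begin{pmatrix}\psi_L\\ \psi_R\end{pmatrix},\qquad
\cH=\begin{pmatrix}-M-(\xi-1)W&p\\ p&M\end{pmatrix}.
\eeq
The auxiliary parameter $\xi$ rescales the VEV in the left-handed equations only, and it is set to 1 after differentiation. Let $\cU(z,z')$ be the transfer matrix of this system. Let $E$ be the set of $N$ components that may be nonzero on the UV brane, and $O$ the set of $N$ components that must vanish on the IR brane. Appendix~\ref{appA} shows that the sum in Eq.~(\ref{Tdef}) converges and that
\beq\label{sumrule}
T(p)=\partial_\xi\ln\Delta(p),\qquad T_+(p)=\tfrac12\,\tv\,\partial_{\tv}\ln\Delta(p),\qquad
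\Delta(p)=\det\cU(R',R)_{OE}.
\eeq

Now take one doublet and one singlet. We can make $Y$ positive, and then $T=T_+$. In the basis $(e_1,\dots,e_4)=(Q_L,Q_R,U_R,U_L)$, with $w=\tv\phi Y$,
\beq
\cH=\begin{pmatrix}-M_Q&p&0&-w\\ p&M_Q&w&0\\ 0&w&M_U&p\\ -w&0&p&-M_U\end{pmatrix}.
\eeq
The $2\times2$ minors of $\cU$ evolve under the action of $\cH$ on the six vectors $e_i\wedge e_j$ with $i<j$, a device familiar from the theory of totally positive systems \cite{Schwarz}. The entries next to the diagonal preserve the order of the two indices. The corner entries reverse it, which cancels their minus sign: for example, $-w\,e_4\wedge e_2=w\,e_2\wedge e_4$. Every off-diagonal entry of the induced $6\times6$ matrix is therefore $0$, $p$ or $w$. For $p\ge0$, all terms of the Dyson series around its diagonal part are nonnegative, and so
\beq
\pm\Delta(p)=\sum_k b_k(p)\,\tv^k,\qquad b_k(p)\ge0 .
\eeq
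By Eq.~(\ref{sumrule}), $2T$ is the mean of $k$ with weights $b_k\tv^k$, and $2\tv\partial_{\tv}T$ is its variance. Hence \emph{$T(p)$ is nonnegative and nondecreasing in $\tv$.}

For SM boundary conditions we have $E=\{1,3\}$ and $O=\{2,4\}$. At $p=0$, going from $E$ to $O$ requires an odd number of steps $1\leftrightarrow4$ and an odd number of steps $3\leftrightarrow2$. Thus $b_0=b_1=0$ and $b_2,b_4>0$, which gives
\beq\label{onefam}
\sum_n\kappa_n>1 .
\eeq
For a single heavy quark, the KK tower always more than makes up for any reduction of the quark's own Yukawa coupling. This holds for every warp factor, every bulk mass, every profile $\phi\ge0$ that is not identically zero, and every $\tv>0$. With flavor mixing the terms of the series carry phases, and a different argument is needed.

\section{Three Families with Custodial Protection}\label{model}

\subsection{$hgg$ coupling}

We take $a=R/z$ and the quark content of \cite{ATZ}: in each family, one doublet of $SU(2)_L$ and two doublets of $SU(2)_R$. Each charge sector then contains three fields $Q^i$ and six $SU(2)_L$ singlets $U^a$. The bulk mass parameters are $c={\rm diag}(c_q;c_u,c_d)$ in both sectors, and $O=\{Q^i_R,U^a_L\}$. The sectors differ only on the UV brane. In the up sector, $E$ consists of $Q_L$, the right-handed singlets with parameters $c_u$, and the left-handed singlets with parameters $c_d$. In the down sector the roles of $c_u$ and $c_d$ are exchanged. The zero modes are UV-localized for $c_q>1/2$ and $c_{u,d}<-1/2$.

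The VEV grows as $z^{2+\beta}$. We use $t=z/R'\in[\epsilon,1]$, measure masses and momenta in units of $1/R'$, and write $\alpha=2+\beta$. Then
\beq\label{Xdef}
M=\frac ct+\alpha t^{\alpha-1}\cX,\qquad
\cX=\begin{pmatrix}0&X\\ X^\dagger&0\end{pmatrix},\qquad
X=\frac{\tv R'}{2+\beta}\sqrt{\frac{1+\beta}{1-\epsilon^{2+2\beta}}}\;\big(Y^u,\,Y^d\big),
\eeq
where $X$ is a $3\times6$ matrix. All limits are taken at fixed $X$. In the narrow limit $\beta\to\infty$, one customarily rescales the Yukawa couplings so that $X=\tv R'(Y^u,Y^d)/\sqrt2$. The model without custodial symmetry is obtained by keeping only one $3\times3$ block in each sector. From now on we assume
\beq\label{range}
\beta\ge0,\qquad |c|<1\ \text{ and }\ |c|\ne\tfrac12\ \text{ for every field}.
\eeq

Let $\hc={\rm diag}(c,-c)$ and ${\cal V}={\rm diag}(-\xi\cX,\cX)$, and let $\sigma$ exchange the two chiralities of each field. Eq.~(\ref{system}) becomes
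\beq
t\,\partial_t\Psi=(-\hc+pt\,\sigma+\alpha t^\alpha{\cal V})\Psi .
\eeq
We look for a fundamental matrix of Frobenius form, $\cF(t)\,t^{-\hc}$, expanded in both $pt$ and $t^\alpha$. Matching powers gives $\cF^{00}=1$ and
\beq\label{series}
\cF(t)=\sum_{j,k\ge0}\cF^{jk}(pt)^jt^{\alpha k},\qquad
\cF^{jk}_{AB}=\frac{\big(\sigma\cF^{j-1,k}+\alpha{\cal V}\cF^{j,k-1}\big)_{AB}}{j+\alpha k+\hc_A-\hc_B},
\eeq
where coefficients with a negative index are zero. For $(j,k)=(1,0)$, the numerator vanishes unless $A$ is the chiral partner $\bar B$ of $B$. In that case the denominator is $1-2\hc_B\ne0$, and we set the other entries to zero. At every later step $j+\alpha k\ge2$, so the denominator is at least $(1-\max|c|)(j+k)$. It follows that $\sum_{j+k=n}\|\cF^{jk}\|\le{\rm const}^n/n!$, and the series converges for all $p$ and $X$. Therefore
\beq\label{Delta}
\Delta(p)=\det\big[\cF(1)\,\epsilon^{\hc}\,\cF(\epsilon)^{-1}\big]_{OE}.
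\eeq
Together with Eqs.~(\ref{amp}) and (\ref{sumrule}), this gives the full fermion loop, including the form factors of all states.

The result simplifies because $\epsilon\sim10^{-16}$. The states whose masses vanish with $\epsilon$ are the light SM quarks. We denote the sum over all other states of a sector by
\beq\label{Sdef}
S=\lim_{\mu\to0}\ \lim_{\epsilon\to0}\ \sum_{m_n>\mu}\kappa_n .
\eeq
It depends only on the left-handed block of $\cF$ at $p=0$. With $u=t^\alpha$ and $\gamma=c/\alpha$, this block is
\beq\label{F}
F(u)=\sum_{k\ge0}F_ku^k,\qquad F_0=1,\qquad (F_k)_{AB}=-\frac{(\cX F_{k-1})_{AB}}{k+\gamma_A-\gamma_B},
\eeq
and it satisfies $F'=-[\gamma,F]/u-\cX F$. Appendix~\ref{appB} shows that if all zero modes are UV-localized, each sector gives $S=C$, where
\beq\label{Cdet}
C\equiv\tv\,\partial_{\tv}\ln\det F_{UU}(1).
\eeq
The determinant does not vanish, as we will see in Section~\ref{bounds}.

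We can carry out the derivative. Define $K=-F_{QU}F_{UU}^{-1}$. The equation for $F$ implies $(\ln\det F_{UU})'=\Tr X^\dagger K$ and
\beq\label{riccati}
K'=X-KX^\dagger K-\frac{\gamma_QK-K\gamma_U}{u},\qquad K(0)=0 .
\eeq
Since $F$ depends on $u$ and $\tv$ only through their product, $\tv\partial_{\tv}=u\partial_u$. The contribution of the tower is thus
\beq\label{C}
\boxed{\,C=\Tr\big[X^\dagger K(1)\big]=-\Tr\big[X^\dagger F_{QU}(1)\,F_{UU}(1)^{-1}\big]\,}
\eeq
for any $\beta$ and any Yukawa matrices. The bulk masses and the width enter only through
\beq
d_{ia}=\gamma_i-\gamma_a=\frac{c_i-c_a}{2+\beta},\qquad |d_{ia}|<1,
\eeq
where $i$ labels the doublets and $a$ the singlets.

The earlier results are limits of Eq.~(\ref{C}). At lowest order $K_{ia}=uX_{ia}/(1+d_{ia})$, so that
\beq\label{C2}
C^{(2)}=\sum_{i,a}\frac{|X_{ia}|^2}{1+d_{ia}}.
\eeq
For one family this is Eq.~(45) of \cite{FPT1}, whose $v_4$ is our $\tv/\sqrt2$. For $\beta\to\infty$ it is the $\Tr XX^\dagger$ of \cite{ATZ}. If all $d_{ia}$ equal a common value $d$, the singular value decomposition of $X$ diagonalizes Eq.~(\ref{riccati}). In terms of the singular values $x_l$ we get
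\beq\label{bessel}
C=\sum_lx_l\,k_d(x_l),\qquad
k_d(x)=\frac{I_{(d+1)/2}(x)}{I_{(d-1)/2}(x)}
=\cfrac{x}{1+d+\cfrac{x^2}{3+d+\cfrac{x^2}{5+d+\cdots}}}\,,
\eeq
because this ratio of Bessel functions is the regular solution of $k'=1-k^2-dk/x$. At $d=0$ we have $k_0=\tanh$, which is the result of \cite{Carena,Malm}.

In a realistic model the third doublet and the right-handed top are IR-localized. We take $|c_{q_3}|<1/2$ and $|c_t|<1/2$, where $c_t=c_{u_3}$, and keep the other zero modes in the UV. Define
\beq\label{GZ}
G=F_{UU}(1)^{-1}F_{UQ}(1),\qquad
Z=\int_0^1dt\,\left|F(t^\alpha)\,t^{-c}\begin{pmatrix}e_3\\ -Ge_3\end{pmatrix}\right|^2,
\eeq
where $e_3$ selects the third doublet. Provided $\det F_{UU}(1)\neq0$ and $G_{t3}\ne0$, Appendix~\ref{appB} gives
\beq\label{Sud}
S_u=C+\tv\partial_{\tv}\ln G_{t3},\qquad \re S_d=\re C+\tfrac12\tv\partial_{\tv}\ln Z .
\eeq
Here $S_u$ includes the top quark. To summarize, the top and all KK quarks together contribute
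\beq\label{total}
\re(S_u+S_d)=2\re C+\tv\partial_{\tv}\ln|G_{t3}|+\tfrac12\tv\partial_{\tv}\ln Z .
\eeq
These three terms replace, in the notation of \cite{ATZ}, the quantities $\tv^2R'^2\Tr(Y_uY_u^\dagger+Y_dY_d^\dagger)$, $x_t+\Delta_2^t/m_t$ and $\Delta_2^b/m_b$. If the form factors of the KK quarks are set to one, then
\beq
{\cal A}_S\simeq\re(S_u+S_d)+\re\kappa_t\,[A_{1/2}(\tau_t)-1]+\sum_{f\ {\rm light}}\re\kappa_f\,A_{1/2}(\tau_f),
\eeq
where the individual $\kappa$'s follow from the residues of $T(p)$.

\subsection{Sign and size of the tower contribution}\label{bounds}

Let $x>0$ be the largest singular value of $X$. Let $d_-$ and $d_+$ be the smallest and largest of the $d_{ia}$. The following three statements hold for arbitrary complex Yukawa matrices and are proved in Appendix~\ref{appC}.

\begin{enumerate}
\item Suppose that $d_-\ge0$ or that $x\le1+d_-$. Then $\det F_{UU}(1)\ne0$, and the error of the leading-order formula obeys
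\beq\label{B1}
\big|C-C^{(2)}\big|\le\left[\frac1{1+d_-}-\frac{k_{d_-}(x)}x\right]\Tr XX^\dagger
\le\frac{x^2\,\Tr XX^\dagger}{(1+d_-)^2(3+d_-)} .
\eeq
Moreover, $\re C>0$ if $x\le1+d_-$, and also if $d_-\ge0$ and $x\le1.9$.

\item If $d_-\ge0$, then for every value of the VEV
\beq\label{B2}
|C|\le\frac{\Tr XX^\dagger}{1+d_-}.
\eeq

\item If all zero modes are UV-localized, or more generally if $0<d_-\le d_+<2d_-$, then for every value of the VEV
\beq\label{B3}
\frac15\,\frac{k_{d_-}(x)}x\,\Tr XX^\dagger\;<\;\re C\;\le\;\frac{1+\sqrt3}2\,\frac{k_{d_-}(x)}x\,\Tr XX^\dagger .
\eeq
\end{enumerate}

The first inequality in Eq.~(\ref{B1}) is optimal. By Eq.~(\ref{bessel}), it is saturated when the $d_{ia}$ are equal and the nonzero singular values of $X$ are equal. Eq.~(\ref{B2}) turns the estimate of \cite{ATZ} into an upper bound valid at all orders and all widths. Eq.~(\ref{B3}) shows that the positive sign found there survives arbitrary flavor mixing, however large the VEV.

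At finite width $C$ is in general complex. Iterating Eq.~(\ref{riccati}) once gives
\beq
C^{(4)}=-\sum_{i,j,a,b}\frac{J_{ij}^{ab}}{(3+d_{ia})(1+d_{ib})(1+d_{ja})},\qquad
J_{ij}^{ab}=X^*_{ia}X_{ib}X^*_{jb}X_{ja}.
\eeq
Exchanging $i\leftrightarrow j$ or $a\leftrightarrow b$ conjugates $J$. We combine the four orderings, using $s\equiv d_{ia}+d_{jb}=d_{ib}+d_{ja}$ and $d_{ia}d_{jb}-d_{ib}d_{ja}=(\gamma_i-\gamma_j)(\gamma_a-\gamma_b)$. The result is
\beq\label{CP}
\im C=-\frac{2}{(2+\beta)^2}\sum_{i<j}\sum_{a<b}
\frac{(4+s)(6+s)(c_i-c_j)(c_a-c_b)\,\im J_{ij}^{ab}}
{\prod_{d=d_{ia},d_{ib},d_{ja},d_{jb}}(1+d)(3+d)}+O(X^6).
\eeq
The towers of light fermions therefore generate the operator $hG_{\mu\nu}\tilde G^{\mu\nu}$ even with vector-like Yukawa couplings. This effect is absent at order $\tv^2$ for any width, and it is absent at all orders in the narrow limit.

\subsection{$h\gamma\gamma$ coupling}

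The same sums determine the fermionic part of the diphoton amplitude. We normalize it so that a heavy $W$ gives $-7$, and each sector then has weight $\frac43N_cQ^2$. For UV-localized leptons, the top and the KK fermions contribute
\beq
\frac{20}9\re C+\frac43\re C_l+\frac{16}9\,\tv\partial_{\tv}\ln|G_{t3}|+\frac29\,\tv\partial_{\tv}\ln Z
\eeq
to the CP-even amplitude in the limit of unit form factors. Here $C_l$ is Eq.~(\ref{C}) evaluated with the lepton parameters. Under the positivity conditions of Section~\ref{bounds}, the first two terms interfere destructively with the $W$ loop. We do not recompute the bosonic loops, which are treated for a bulk Higgs in \cite{Archer}.

\section{Phenomenology}\label{pheno}

Let us first see which values of $x$ are relevant. For $\beta=0$ and $R'^{-1}=1.5$ TeV, Eq.~(\ref{Xdef}) gives $X\approx0.082\,(Y^u,Y^d)$. If all 18 entries have modulus 3, the largest singular value of $(Y^u,Y^d)$ lies between $\sqrt{54}$ and $\sqrt{162}$, so $0.6\lesssim x\lesssim1.05$. Although $\tv^2R'^2$ is only about $0.03$, the true expansion parameter $x^2$ can be of order one.

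Table~\ref{tab} compares the approximations for $c_q=-c_u=-c_d=0.6$. Its entries follow from a few steps of the continued fraction in Eq.~(\ref{bessel}). At $x=1$ and $\beta=0$, the formula of \cite{ATZ} is too large by a factor of about 1.9. The all-orders narrow formula is too large by about $40\%$, and the leading-order formula at finite width by about $17\%$.

\begin{table}[htb]
\begin{tabular}{c|cc|cc}
\hline\hline
 & \multicolumn{2}{c|}{$x=0.5$} & \multicolumn{2}{c}{$x=1$}\\
$\beta$ & \ leading order\ & \ all orders\ & \ leading order\ & \ all orders\ \\ \hline
$0$ & 0.156 & 0.150 & 0.625 & 0.536\\
$2$ & 0.192 & 0.182 & 0.769 & 0.630\\
$\infty$ & 0.250 & 0.231 & 1 & 0.762\\ \hline\hline
\end{tabular}
\caption{\label{tab}Contribution to $C$ from one singular value $x$ of $X$, for $d=1.2/(2+\beta)$.}
\end{table}

The bounds also tell us when the simple formula is safe. For $d_-\ge0$, Eq.~(\ref{B1}) and $C^{(2)}>\frac12\Tr XX^\dagger$ give
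\beq
\frac{|C-C^{(2)}|}{C^{(2)}}<\frac23\,x^2 .
\eeq
For $R'^{-1}\ge5$ TeV and Yukawa entries of modulus at most 3 in the normalization of Eq.~(\ref{Xdef}), we have $x<0.32$. Eq.~(\ref{C2}) is then accurate to $7\%$ for every $\beta$ and every choice of phases and mixings. The CP-odd term in Eq.~(\ref{CP}) is small in this regime, since it is also suppressed by two splittings of the bulk masses.

\section{Conclusions}\label{concl}

We have evaluated the fermion loop in $gg\to h$ and $h\to\gamma\gamma$ for a bulk Higgs of arbitrary width in AdS$_5$, to all orders in the VEV and with full flavor mixing. The leading-order results of \cite{ATZ,FPT1} and the narrow-profile result of \cite{Carena,Malm} for the tower are limits of Eq.~(\ref{C}). We bounded the error of the leading-order formula optimally, proved that the towers of UV-localized families contribute positively for every VEV, and found a CP-odd term that appears only beyond both limits. For one family, positivity holds in any geometry.

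These are one-loop results for bulk Yukawa couplings, without brane-localized or higher-dimensional operators. Higher loops will matter for sufficiently large Yukawa couplings. The three-family bounds concern $C$, and we make no claim about the sign of the two third-generation terms in Eq.~(\ref{total}). With an IR-localized top the condition $d_+<2d_-$ typically fails. In that case we have proved $\re C>0$ only in the ranges of $x$ stated below Eq.~(\ref{B1}), and its sign at larger $x$ remains open.

\appendix

\section{The KK sum rule}\label{appA}

We prove Eq.~(\ref{sumrule}). We use only that $M$ and $W$ are bounded and Hermitian and that $W$ has no diagonal entries.

The determinant $\Delta(p)$ vanishes exactly when Eq.~(\ref{system}) has a nonzero solution obeying both boundary conditions, that is, when $p^2=-m_n^2$. For $p>0$, the operator $\partial_z-\cH$ therefore has the Green's function
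\beq
\cG_p(z,z')=\theta(z-z')\,\cU(z,z')-\cU(z,R)_{\cdot E}\,\big[\cU(R',R)_{OE}\big]^{-1}\cU(R',z')_{O\cdot}\,.
\eeq
From $\delta\cU(R',R)=\int dz\,\cU(R',z)\,\delta\cH\,\cU(z,R)$ we obtain
\beq\label{var}
\delta\ln\Delta=-\int dz\,\Tr\big[\delta\cH(z)\,\cG_p(z^-,z)\big].
\eeq
On the other hand, $\partial_z-\cH=\left(\begin{smallmatrix}D&-p\\-p&-D^\dagger\end{smallmatrix}\right)$, and its inverse has the diagonal blocks
\beq
\cG_p^{LL}=(D^\dagger D+p^2)^{-1}D^\dagger,\qquad \cG_p^{RR}=-(DD^\dagger+p^2)^{-1}D .
\eeq

Let $\hat T(p)=\partial_\xi\ln\Delta=\int dz\Tr[W\cG^{LL}_p(z^-,z)]$. The resolvent identity $\cG_p-\cG_\Lambda=(p-\Lambda)\cG_p\sigma\cG_\Lambda$, where $\sigma$ exchanges the chiralities, writes the difference as a product of two Hilbert-Schmidt operators. Its trace against $W$ can then be computed either from the kernel or in the eigenbasis. This gives
\beq\label{PV}
\hat T(p)-\hat T(\Lambda)=\sum_na_n\frac{\Lambda^2-p^2}{\Lambda^2+m_n^2},\qquad a_n=\frac{\kappa_nm_n^2}{m_n^2+p^2}.
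\eeq

Next we show that $\hat T(\Lambda)\to0$. For $M=0$, the Green's function $\cG^0_\Lambda$ is diagonal in flavor, so $\Tr[W\cG^{0,LL}_\Lambda]=0$. With $z_<$ and $z_>$ the smaller and larger of $z,z'$, its entries are bounded by
\beq
\frac{\cosh\Lambda(z_<-R)\,\cosh\Lambda(R'-z_>)}{\sinh\Lambda(R'-R)}\le{\rm const}\times e^{-\Lambda|z-z'|}
\eeq
for large $\Lambda$. Each insertion of $M$ in the Neumann series then costs a factor $O(1/\Lambda)$. Hence $\cG_\Lambda-\cG_\Lambda^0=O(1/\Lambda)$ uniformly, and $\hat T(\Lambda)=O(1/\Lambda)$. By Eq.~(\ref{PV}), the regulated sum $\sum_na_n/(1+m_n^2/\Lambda^2)$ tends to $\hat T(p)$.

Finally we remove the regulator. We use the Wiener-Pitt theorem \cite{Rudin}: if $P$ is bounded and slowly oscillating, $f$ is integrable with $\int f=1$ and has a nowhere vanishing Fourier transform, and $f*P$ has a limit at $+\infty$, then $P$ has the same limit. Take $P(y)=\sum_{m_n<e^y}a_n$ and $f(y)=1/(2\cosh^2y)$. The transform of $f$ is $(\pi\omega/2)/\sinh(\pi\omega/2)$, and $(f*P)(\ln\Lambda)$ is the regulated sum. Since $M$ is a bounded perturbation, $m_n=\pi n/[N(R'-R)]+O(1)$. Since $|\kappa_nm_n|\le\sup\|W\|$, we have $a_n=O(1/n)$. These two estimates imply that $P$ is slowly oscillating and that $P-f*P$ is bounded, so the theorem applies and $T(p)=\hat T(p)$ for $p>0$.

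The series for $T(p)-T(p')$ converges absolutely and locally uniformly away from its poles, so the equality extends to complex $p$. Varying the right-handed block in Eq.~(\ref{var}) gives the same sum with $\kappa_n^*$. The derivative $\tv\partial_{\tv}$ varies both blocks, which yields the formula for $T_+$.

\section{Removing the light quarks}\label{appB}

The average of $m^2/(m^2+p^2)$ over the circle $|p|=\mu$ is 1 for $m>\mu$ and 0 for $m<\mu$. Therefore
\beq\label{jensen}
\sum_{m_n>\mu}\kappa_n=\frac1{2\pi}\int_0^{2\pi}d\theta\;T(\mu e^{i\theta}),
\eeq
and the real part is the same average of $T_+$. We thus need the limit $\epsilon\to0$ only at $p\ne0$.

From Eq.~(\ref{series}), $\cF(\epsilon)^{-1}=1-p\epsilon\cF^{10}+O(\epsilon^2)$. For $A\in E$ this gives
\beq\label{flip}
\epsilon^{\hc}\cF(\epsilon)^{-1}e_A=\epsilon^{\hc_A}e_A+\frac{p\,\epsilon^{1-\hc_A}}{2\hc_A-1}\,e_{\bar A}+O(\epsilon).
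\eeq
We divide each column by its dominant coefficient, which does not depend on $\xi$ or $\tv$. The column then tends to $e_A$ if $\hc_A<1/2$, and to $e_{\bar A}$ if $\hc_A>1/2$. The errors are $O(\epsilon^{|2\hc_A-1|})+O(\epsilon^{1/2})$, locally uniformly in complex $p\ne0$, $\xi$ and $\tv$. Call the resulting set of components $I$. On any circle free of its zeros, we may replace $\Delta$ in Eq.~(\ref{jensen}) by
\beq
\Delta_0(p)=\det\cF(1)_{OI}.
\eeq
If $\Delta_0(0)\ne0$, it follows that $S=\partial_\xi\ln\Delta_0(0)$.

At $p=0$ the chiralities decouple. The left-handed block of $\cF$ is $F$ with $\tv\to\xi\tv$. The right-handed block is $(F^\dagger)^{-1}$, since the two obey the same equation and equal 1 at $u=0$. Also $\det F=1$, because $\Tr\cX=0$. Suppose that $I$ and $O$ have the same number of left-handed members. Jacobi's identity for complementary minors then shows that, at $\xi=1$, the right-handed factor of $\Delta_0(0)$ is the conjugate of the left-handed one up to a sign. So $S$ is the logarithmic derivative $\tv\partial_{\tv}\ln$ of the left-handed minor, whenever that minor is nonzero.

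If all zero modes are UV-localized, then $I=O$ in both sectors. The minor is $\det F_{UU}$, which proves $S=C$.

In the realistic up sector, $I$ is obtained from $O$ by $Q_R^3\to Q_L^3$ and $U_L^t\to U_R^t$. By Cramer's rule the minor is $\pm G_{t3}\det F_{UU}$, which proves the first part of Eq.~(\ref{Sud}).

In the down sector only $Q^3_R\to Q_L^3$ occurs. For small real $p$, let $w$ be the vector supported on $O\cup\{Q_L^3\}$ with $w_{Q_L^3}=1$ and $(\cF(1)w)_O=0$. Cramer's rule gives $\Delta_0=\pm w_{Q_R^3}\det\cF(1)_{OO}$. The solution $\Psi=\cF\,t^{-\hc}w$ obeys
\beq
\partial_t(\psi_L^\dagger\psi_R)=p\,|\Psi|^2 .
\eeq
At $t=1$ we have $\psi_L^\dagger\psi_R=0$. Every component in the support of $w$ has $\hc_A<1/2$, and $\cF=1+O(t)$. Hence $\psi_L^\dagger\psi_R\to w_L^\dagger w_R=w_{Q_R^3}$ as $t\to0$, and
\beq
w_{Q_R^3}=-p\int_0^1dt\,|\Psi|^2 .
\eeq
As $p\to0$ the integral tends to $Z$. Thus $\Delta_0(p)/p\to\pm Z\,|\det F_{UU}|^2$, and the average of $T_+$ gives the second part of Eq.~(\ref{Sud}).

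\section{Bounds from the Riccati equation}\label{appC}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. Thus $\|X\|=x$ and $\|X\|_2^2=\Tr XX^\dagger$. That dissipative Riccati equations preserve the unit ball is classical \cite{Redheffer}; we need quantitative versions of this fact.

\subsection{A bound on $K$}

For $d>-1$, the function $k=k_d$ is positive and satisfies $(y^dk)'=y^d(1-k^2)$. Hence $k(y)\le y/(1+d)$. For $d\ge0$ we also have $k'>0$. This is clear for $d=0$. For $d>0$ we have $k'(0)>0$, and at a first zero of $k'$ we would have $k''=dk/y^2>0$, which is impossible. It follows that $1-k^2=k'+dk/y>0$ for $d\ge0$.

Under either hypothesis of statement 1, the function $g(u)=k_{d_-}(xu)$ therefore obeys
\beq\label{g}
0<g\le1,\qquad g'=x(1-g^2)-d_-\,g/u\qquad(0<u\le1).
\eeq

Consider the largest interval starting at $u=0$ on which $F_{UU}$ is invertible. Let ${\bf a},{\bf b}$ be unit singular vectors of $K$ with singular value $\eta$, so that $K{\bf b}=\eta{\bf a}$ and $K^\dagger{\bf a}=\eta{\bf b}$. Since ${\bf a}^\dagger\gamma_Q{\bf a}-{\bf b}^\dagger\gamma_U{\bf b}\ge d_-$, Eq.~(\ref{riccati}) gives
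\beq\label{sv}
\re{\bf a}^\dagger K'{\bf b}\le(1-\eta^2)\re{\bf a}^\dagger X{\bf b}-d_-\,\eta/u .
\eeq
Take $\eta=\|K\|$. This function is locally Lipschitz, and wherever it is differentiable its derivative is the left side of Eq.~(\ref{sv}). Then $\chi=u^{d_-}(\eta-g)$ vanishes at $u=0$ and satisfies, almost everywhere,
\beq
\chi'\le xu^{d_-}\big(|1-\eta^2|-|1-g^2|\big)\le x(\eta+g)\,|\chi| .
\eeq
Gronwall's inequality gives $\chi\le0$, that is,
\beq\label{Kbound}
\|K(u)\|\le g(u).
\eeq
As $K$ is bounded, $\det F_{UU}=\exp\int_0^u\Tr X^\dagger K$ cannot reach zero. The interval therefore contains $[0,1]$. For $d_-\ge0$, the same argument with $0$ in place of $d_-$ gives $\|K(u)\|\le\tanh xu$.

\subsection{Proof of statement 1}

The integral form of Eq.~(\ref{riccati}) is $K_{ia}(1)=\int_0^1du\,u^{d_{ia}}(X-KX^\dagger K)_{ia}$. Its first term gives $C^{(2)}$. By the Cauchy-Schwarz inequality,
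\beq\label{rem}
|C-C^{(2)}|\le\|X\|_2^2\int_0^1du\,u^{d_-}\|K(u)\|^2 .
\eeq
Eq.~(\ref{g}) implies $\int_0^1u^{d_-}(1-g^2)\,du=g(1)/x$. With Eq.~(\ref{Kbound}), this proves the first inequality in Eq.~(\ref{B1}). The second follows from $g\le xu/(1+d_-)$.

Since $d_+<1$, we have $C^{(2)}>\|X\|_2^2/2$. If $x\le1+d_-$, the integral in Eq.~(\ref{rem}) is at most $1/(3+d_-)<1/2$. If $d_-\ge0$, it is at most $1-(\tanh x)/x$. This increases with $x$ and is below $1/2$ at $x=1.9$, because $\tanh1.9>0.95$. In both cases $\re C>0$.

\subsection{Proof of statement 2}

For $d_-\ge0$, all singular values $\eta_l$ of $K$ are below 1. Write $\eta_l=\tanh\zeta_l$ and $\zeta^2=\sum_l\zeta_l^2$, which is a smooth function of $K^\dagger K$. We use Eq.~(\ref{sv}), together with $\eta_l/(1-\eta_l^2)=\frac12\sinh2\zeta_l\ge\zeta_l$ and $\sum_l|{\bf a}_l^\dagger X{\bf b}_l|^2\le\|X\|_2^2$. This gives
\beq
\zeta\zeta'=\sum_l\frac{\zeta_l\,\re{\bf a}_l^\dagger K'{\bf b}_l}{1-\eta_l^2}\le\zeta\,\|X\|_2-\frac{d_-}u\,\zeta^2 .
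\eeq
So $(u^{d_-}\zeta)'\le u^{d_-}\|X\|_2$ wherever $\zeta>0$, and $\|K(1)\|_2\le\zeta(1)\le\|X\|_2/(1+d_-)$. Eq.~(\ref{B2}) follows from $|C|\le\|X\|_2\|K(1)\|_2$.

\subsection{Proof of statement 3}

If all zero modes are UV-localized, Eq.~(\ref{range}) gives $1<c_i-c_a<2$, and hence $0<d_-\le d_+<2d_-$.

The matrix $X$ has three singular values, $x\ge x_2\ge x_3$. Let $\rho=(1+\sqrt3)/2$, which satisfies $1+1/(2\rho)=\rho$. Applying $xx_l\le x^2/(4\rho)+\rho x_l^2$ for $l=2,3$ gives
\beq\label{norms}
x\,\|X\|_1\le\rho\,\|X\|_2^2 .
\eeq
The upper bound in Eq.~(\ref{B3}) now follows from $|C|\le\|X\|_1\,g(1)$.

For the lower bound, let $\bar d=(d_++d_-)/2$ and $\delta=(d_+-d_-)/2$. Subtracting from each of $\gamma_Q$ and $\gamma_U$ the midpoint of its spectrum shows that
\beq
\|\gamma_QK-K\gamma_U-\bar dK\|\le\delta\,\|K\| .
\eeq
We also have $|\Tr(X^\dagger K)^2|\le\|X\|_2^2\|K\|^2$. For $\omega(u)=\re\Tr X^\dagger K$, Eqs.~(\ref{riccati}), (\ref{g}), (\ref{Kbound}) and (\ref{norms}) then give
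\beq
\omega'+\frac{\bar d}u\,\omega\;\ge\;\|X\|_2^2(1-g^2)-\delta\,\|X\|_1\frac gu
\;\ge\;\frac{\|X\|_2^2}x\left[g'+(d_--\rho\delta)\frac gu\right].
\eeq
Set $\lambda=(d_--\rho\delta)/\bar d\le1$. Since $g'>0$, the last bracket is at least $\lambda(g'+\bar dg/u)$. Multiplying by $u^{\bar d}$ and integrating from 0 to 1, we obtain
\beq
\re C=\omega(1)\ge\lambda\,\frac{k_{d_-}(x)}x\,\|X\|_2^2 .
\eeq
Finally, $d_+<2d_-$ means $\delta<d_-/2$ and $\bar d<3d_-/2$. Therefore $\lambda>(2-\rho)/3=(3-\sqrt3)/6>1/5$, which completes the proof.

\end{document}
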